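\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,top=1in,bottom=1in,left=1.2in,right=1.2in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rtd}{rtd}
\DeclareMathOperator{\Sh}{Sh}
\newcommand{\A}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}

\title[Functoriality of riso-stratifications]{Functoriality of riso-stratifications\\ by slicing risometries}
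\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Monreal's theorem that the riso-stratifications of Bradley-Williams and Halupczok do not depend on the embedding and define a canonical stratification, compatible with smooth morphisms, of reduced equidimensional schemes of finite type over fields of characteristic 0. We use the original definition of riso-triviality throughout. The main observation is that restricting a risometry to a linear subspace and projecting back gives a risometry again.
\end{abstract}

\maketitle

\section{Introduction}

A stratification cuts a singular variety into smooth pieces along which the singularities vary as little as possible. Whitney's conditions \cite{W65} are the classical way to make this precise, and Teissier \cite{T82} described the minimal Whitney stratification of a complex variety by means of polar varieties. To be useful for abstract schemes, a stratification constructed inside an affine space has to be independent of that space. One would also like it to commute with smooth morphisms.

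Building on the t-stratifications of \cite{Hal14}, Bradley-Williams and Halupczok \cite{BWH25} attached to every algebraic subset of $\A^n_k$, in characteristic 0, its \emph{riso-stratification}. It sorts points by the number of directions in which the set is almost translation invariant on an infinitesimal ball. This number is the \emph{riso-triviality dimension}, and its definition uses the linear structure of $\A^n_k$. Monreal \cite{Mon26} showed that the resulting stratification is nevertheless intrinsic and functorial. The purpose of this paper is to give a simpler proof of his main result, \cite[Theorem 1.1]{Mon26}:

\begin{theorem}[Theorems \ref{thm:functorial}, \ref{thm:regular} and \ref{thm:spread}]\label{thm:main}
Let $k$ be a field of characteristic 0. Every reduced, pure dimensional scheme $X$ of finite type over $k$ carries canonical subschemes $\cS_d(X/k)$, $0\leq d\leq\dim X$, which induce the riso-stratification of \cite{BWH25} on every affine open subscheme, in every closed embedding into an affine space. They have the following properties.
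\begin{enumerate}
\item[\textbf{(1)}] They partition $X$, the unions $\cS_{\leq d}(X/k)$ are closed, and $\cS_d(X/k)$ is empty or smooth of pure dimension $d$. Moreover, $\cS_{\dim X}(X/k)=X^{\mathrm{sm}}$.
\item[\textbf{(2)}] The Whitney conditions of \cite[4.6.4]{BWH25} hold, and the multiplicity of $X$ is constant on each connected component of each stratum.
\item[\textbf{(3)}] Along each stratum, the local motivic Poincar\'e series of $X$ are trivial in the sense of \cite[5.4.4(2)]{BWH25}.
\item[\textbf{(4)}] If $f\colon Y\to X$ is smooth of relative dimension $N$, then $\cS_r(Y/k)=\varnothing$ for $r<N$, and for all $d$
\[\cS_{N+d}(Y/k)=f^{-1}\cS_d(X/k).\]
\item[\textbf{(5)}] If $F/k$ is a field extension, then $\cS_d(X_F/F)=\cS_d(X/k)\times_k\Spec F$ for all $d$.
\item[\textbf{(6)}] Let $R$ be a domain with fraction field $k$, and $\tilde X$ a reduced scheme of finite presentation over $R$ with generic fiber $X$. Then $\tilde X$ canonically determines locally closed subschemes $\cS_d(\tilde X)\subset\tilde X$ with
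\[\cS_d(\tilde X)\times_R\Spec k=\cS_d(X/k).\]
They are finitely presented and constructible after inverting a nonzero element of $R$, which can be taken to be $1$ if $R$ is noetherian. Any constructible subset with the same generic fiber agrees with $\cS_d(\tilde X)$ over a dense open subset of $\Spec R$.
\end{enumerate}
\end{theorem}

As in \cite{Mon26}, the starting point is the theory of \cite{BWH25} for one fixed embedding. It provides the embedded stratification, its field of definition and its regularity properties, and we recall it as Theorem \ref{thm:BWH}. What has to be proved is that the stratifications obtained from different embeddings agree, glue and satisfy (4). We use no result of \cite{Mon26}. The meaning of uniqueness in (6) is discussed in Remark \ref{rem:unique}.

Monreal's approach is to rebuild riso-triviality on the arcs of $X$, with risometries that are defined only on the sets under study. He constructs straighteners adapted to projections, proves that riso-triviality is additive in the subspace, projects $X$ to its tangent space, and passes to completed local rings. An extension theorem for partial risometries then identifies the new notion with the old one. This also yields results that we do not address, such as a relation with the tangent cone.

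For Theorem \ref{thm:main}, all of these steps can be omitted. We only use risometries of the whole ball, and we check three rules for the riso-triviality dimension of a family $\cA$ of subsets of affine space:
\begin{itemize}
\item it is unchanged by passing to $\cA\times\{0\}$;
\item it increases by $m$ on passing to $\cA\times\A^m$;
\item it is unchanged by pullback along a polynomial map with invertible Jacobian at the point.
\end{itemize}
The first two come from \emph{slicing}: if $\Phi$ is a risometry, $\pi$ a linear projection and $\sigma$ a linear section of $\pi$, then $\pi\Phi\sigma$ is a risometry. The third is a first order Taylor estimate. Changes of embedding and smooth morphisms are locally composed of these three operations, so nothing more is needed.

Several ingredients have precedents. Lemma \ref{lem:onto} is a form of the ultrametric fixed point theorem of Prie\ss-Crampe \cite{PC90}; a definable version is applied to risometries in \cite[\S2]{Hal14}. Restriction to transversal subspaces is a recurring tool in \cite{Hal14,BWH25}. Counterparts of the first two rules appear in \cite[\S3]{Mon26}, and the Taylor estimate is used in \cite[\S4]{Mon26} for the projection to the tangent space. The induction over iterated shadows follows \cite[\S5]{Mon26}. Comparing two embeddings through their product is a classical device; see for instance \cite{Sri91}. Our contribution is to derive the rules by slicing and to see that they suffice.

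In \S2 we recall the definitions and the embedded theory. We prove the three rules in \S3 and apply them to embeddings and smooth morphisms in \S4. Theorem \ref{thm:main} is deduced in \S5, and \S6 contains an example and two remarks.

\tableofcontents

\section{Preliminaries and Conventions}

This section fixes the notation and states what we use from \cite{BWH25}. The notes \cite{Hal23} give a gentler introduction.

\subsection{Risometries and Straighteners}
Let $k$ be a field of characteristic 0. We call $K/\kappa$ \emph{admissible over $k$} if $k\subset\kappa\subset K$, both $\kappa$ and $K$ are algebraically closed, and $K$ has a valuation $v$ with valuation ring $\kappa\oplus\m$ and maximal ideal $\m\neq0$ for which it is \emph{spherically complete}: every chain of closed balls has a common point. The Hahn series field $\kappa(\!(t^{\mathbb Q})\!)$ is an example for any algebraically closed $\kappa\supset k$.

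Fix an admissible $K/\kappa$. We write $v$ additively and put $v(a)=\min_i v(a_i)$ on $K^n$. Chains of closed balls in $K^n$ have a common point, as one sees coordinate by coordinate. For a linear subspace $W\subset\kappa^n$, consider the additive groups
\[B^n=\{a\in K^n\mid v(a)>0\},\qquad B_W=B^n\cap(W\otimes_\kappa K)=W\otimes_\kappa\m .\]
A linear map $L$ with coefficients in $\kappa$ satisfies $v(La)\geq v(a)$ and $L(B_W)=B_{LW}$. In particular, $\mathrm{GL}_n(\kappa)$ preserves $v$.

\begin{definition}[{\cite[2.3.1]{BWH25}}]
A \emph{risometry} of $B^n$ is a bijection $\varphi\colon B^n\to B^n$ such that
\begin{equation}\label{eq:riso}
v\big(\varphi(a)-\varphi(b)-(a-b)\big)>v(a-b)\qquad\text{for all }a\neq b.
\end{equation}
\end{definition}

Inequality \eqref{eq:riso} implies $v(\varphi(a)-\varphi(b))=v(a-b)$. It follows that the risometries form a group, which is normalized by $\mathrm{GL}_n(\kappa)$.

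\begin{definition}[{\cite[\S2.3]{BWH25}}]
Let $\cA$ be a finite family of subsets of $B^n$. A \emph{$W$-straightener} of $\cA$ is a risometry $\varphi$ such that $\varphi(A)$ is stable under translation by $B_W$ for all $A\in\cA$. The \emph{riso-triviality dimension} $\rtd(\cA)$ is the largest dimension of a subspace $W\subset\kappa^n$ for which a $W$-straightener exists. For a finite family $\cA$ of constructible subsets of $\A^n_k$ and $x\in\kappa^n$, we put
\[\rtd_x(\cA)=\rtd\big(\{(A(K)-x)\cap B^n\mid A\in\cA\}\big).\]
\end{definition}

\begin{remark}\label{rem:formal}
The number $\rtd(\cA)$ depends only on the Boolean algebra generated by $\cA$. It is also unchanged when $\cA$ is moved by a risometry $\theta$ or by $L\in\mathrm{GL}_n(\kappa)$. Indeed, if $\varphi$ is a $W$-straightener of $\cA$, then $\varphi\theta^{-1}$ is a $W$-straightener of $\theta\cA$, and $L\varphi L^{-1}$ is an $LW$-straightener of $L\cA$.
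\end{remark}

\subsection{The Embedded Riso-Stratification}
The following is our only input about riso-stratifications. It is the same input as in \cite[\S5.2]{Mon26}, whose numbering of the results of \cite{BWH25} we follow. Every assertion concerns a single ambient space.

\begin{theorem}[Bradley-Williams--Halupczok]\label{thm:BWH}\leavevmode
\begin{enumerate}
\item[(a)] For every finite family $\cA$ of constructible subsets of $\A^n_k$ there is a partition of $\A^n_k$ into constructible sets $\Sh_0(\cA),\dots,\Sh_n(\cA)$, the \emph{shadow} of $\cA$, such that for every admissible $K/\kappa$
\[\Sh_d(\cA)(\kappa)=\{x\in\kappa^n\mid\rtd_x(\cA)=d\}.\]
See \cite[3.1.3, 4.1.7, 4.2.3]{BWH25}.
\end{enumerate}
Let now $U\subset\A^n_k$ be closed, reduced and of pure dimension, and put
\[\cE_0=\{U\},\qquad \cE_{s+1}=\cE_s\cup\{\Sh_0(\cE_s),\dots,\Sh_n(\cE_s)\}.\]
\begin{enumerate}
\item[(b)] For large $s$, the sets $S_d=\Sh_d(\cE_s)$ do not depend on $s$. They form the \emph{riso-stratification of $U\subset\A^n_k$} \cite[\S4.3, 4.4.1]{BWH25}.
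\item[(c)] Each $S_{\leq d}$ is closed, and each $S_d$ is empty or smooth of pure dimension $d$ \cite[4.4.11, 4.6.8]{BWH25}.
\item[(d)] After base change to $\kappa$, the $S_d$ satisfy the Whitney conditions \cite[4.6.4, 4.6.8]{BWH25}, and the local motivic Poincar\'e series of $U$ are trivial along them \cite[5.4.4(2)]{BWH25}.
\end{enumerate}
\end{theorem}

Over $\CC$, part (d) reads as follows. Let $d<e$, and let $x_i\in S_d$ and $y_i\in S_e$ tend to $x\in S_d$. If the lines $\CC(y_i-x_i)$ tend to $\ell$ and the spaces $T_{y_i}S_e$ tend to $\tau$, then $\ell+T_xS_d\subset\tau$. Furthermore, let $P_{U,x}(T)$ be the series whose coefficient of $T^r$, $r\geq1$, is the class of the set of truncations modulo $t^r$ of arcs on $U$ centered at $x$. Then
\[P_{U,x}(T)=\mathbb L^{-d}\,P_{U\cap V,x}(\mathbb L^dT)\]
for $x\in U\cap S_d$ and every affine subspace $V$ through $x$ complementary to $T_xS_d$.

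\subsection*{Conventions}
All $k$-schemes are reduced, of finite type and of pure dimension. Locally closed subsets carry their reduced structure. Images, preimages, products and restrictions of families are taken member by member. Empty members do not affect $\rtd$ and are ignored when families are compared. A constructible subset of a $k$-scheme is determined by its $\kappa$-points, and we use this without comment.

\section{Three Rules for Riso-Triviality Dimensions}

In this section we prove the rules announced in the introduction. Spherical completeness enters only through the first lemma.

\subsection{Slicing Risometries}

\begin{lemma}\label{lem:onto}
Every map $\varphi\colon B^n\to B^n$ satisfying \eqref{eq:riso} is bijective, hence a risometry.
\end{lemma}
\begin{proof}
The map preserves valuations of differences, so it is injective. Suppose that $c\in B^n$ is not in its image, and put $\gamma(a)=v(\varphi(a)-c)>0$. By the ultrametric inequality,
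\[\{b\in B^n\mid\gamma(b)\geq\gamma(a)\}=\{b\in K^n\mid v(b-a)\geq\gamma(a)\}.\]
As $a$ varies, these sets form a chain by the left side and are closed balls by the right side. A common point $a_0$ maximizes $\gamma$. But $a_1=a_0+c-\varphi(a_0)$ satisfies
\[\gamma(a_1)=v\big(\varphi(a_1)-\varphi(a_0)-(a_1-a_0)\big)>v(a_1-a_0)=\gamma(a_0),\]
a contradiction.
\end{proof}

Let $\pi\colon\kappa^{n+m}\to\kappa^n$ be the projection to the first $n$ coordinates. We use the same letter for a linear map and its extension to $K$.

\begin{corollary}\label{cor:slice}
If $\Phi$ is a risometry of $B^{n+m}$ and $\sigma\colon\kappa^n\to\kappa^{n+m}$ is a linear section of $\pi$, then $\psi=\pi\Phi\sigma$ is a risometry of $B^n$.
\end{corollary}
\begin{proof}
For $a\neq b$, the vector
\[\psi(a)-\psi(b)-(a-b)=\pi\big(\Phi(\sigma a)-\Phi(\sigma b)-(\sigma a-\sigma b)\big)\]
has valuation greater than $v(\sigma a-\sigma b)\geq v(a-b)$. Now apply Lemma \ref{lem:onto}.
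\end{proof}

\begin{proposition}\label{prop:product}
Let $\cA$ be a finite family of subsets of $B^n$, not all empty. Then, in $B^{n+m}$:
\begin{enumerate}
\item[(a)] $\rtd(\cA\times\{0\})=\rtd(\cA)$;
\item[(b)] $\rtd(\cA\times B^m)=\rtd(\cA)+m$.
\end{enumerate}
\end{proposition}
\begin{proof}
If $\varphi$ is a $V$-straightener of $\cA$, then $\varphi\times\mathrm{id}$ is a $(V\times0)$-straightener of $\cA\times\{0\}$ and a $(V\times\kappa^m)$-straightener of $\cA\times B^m$. This gives both inequalities $\geq$. We prove the opposite ones.

(a) Let $\Phi$ be a $W$-straightener of $\cA\times\{0\}$, and let $\sigma(a)=(a,0)$. By Corollary \ref{cor:slice}, $\psi=\pi\Phi\sigma$ is a risometry. For $A\in\cA$, the set
\[\psi(A)=\pi\big(\Phi(A\times\{0\})\big)\]
is stable under $\pi(B_W)=B_{\pi W}$, so $\psi$ is a $\pi W$-straightener of $\cA$. Since $\psi$ is injective, $\pi$ is injective on $\Phi(A\times\{0\})$. For $A\neq\varnothing$ this set contains a coset of $B_W$. Hence $W\cap\ker\pi=0$, and $\dim\pi W=\dim W$.

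(b) Let $\Phi$ be a $W$-straightener of $\cA\times B^m$. By lifting a basis of $\pi W$ to $W$, choose a linear section $\sigma$ of $\pi$ with $\sigma(\pi W)\subset W$. By Corollary \ref{cor:slice}, $\psi=\pi\Phi^{-1}\sigma$ is a risometry. For $A\in\cA$, the set
\[\psi^{-1}(A)=\sigma^{-1}\big(\Phi(A\times B^m)\big)\]
is stable under $B_{\pi W}$, because $\sigma(B_{\pi W})\subset B_W$. So $\psi^{-1}$ is a $\pi W$-straightener of $\cA$, and $\dim\pi W\geq\dim W-m$.
\end{proof}

\subsection{\'Etale Changes of Coordinates}

\begin{proposition}\label{prop:etale}
Let $H\colon\A^n_k\to\A^n_k$ be a morphism whose Jacobian matrix $L$ at $x\in\kappa^n$ is invertible. For every finite family $\cA$ of constructible subsets of $\A^n_k$,
\[\rtd_x(H^{-1}\cA)=\rtd_{H(x)}(\cA).\]
\end{proposition}
\begin{proof}
Write $H(x+a)=H(x)+L\theta(a)$ with $\theta(a)=a+Q(a)$, where $Q$ is a polynomial map over $\kappa$ whose monomials have degree at least $2$. For such a monomial $q$ and $a,b\in B^n$, replacing one factor at a time shows that $q(a)-q(b)\in\sum_i(a_i-b_i)\m$. Thus $\theta\colon B^n\to B^n$ satisfies \eqref{eq:riso}, and it is a risometry by Lemma \ref{lem:onto}. The bijection $L\theta$ carries $((H^{-1}A)(K)-x)\cap B^n$ onto $(A(K)-H(x))\cap B^n$, so Remark \ref{rem:formal} gives the result.
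\end{proof}

\section{Riso-Triviality Dimensions on Schemes}

We now remove the ambient space. Since the shadow construction is iterated, we have to treat a scheme together with finitely many of its subsets.

\subsection{Independence of the Embedding}

\begin{definition}
A \emph{marking} of a $k$-scheme $X$ is a finite family of constructible subsets of $X$ that has $X$ as a member.
\end{definition}

\begin{proposition}\label{prop:embedding}
Let $\cA$ be a marking of an affine $k$-scheme $X$, and $x\in X(\kappa)$. The number
\[\rtd_x(X,\cA):=\rtd_{i(x)}(i\cA)\]
is the same for all closed embeddings $i\colon X\hookrightarrow\A^n_k$.
\end{proposition}
\begin{proof}
Let $j\colon X\hookrightarrow\A^m_k$ be a second one, and put $e=(i,j)$. Since $i$ is a closed embedding, $j=P\circ i$ for a polynomial map $P\colon\A^n_k\to\A^m_k$. The automorphism $H(a,b)=(a,b-P(a))$ satisfies $H\circ e=(i,0)$. By Propositions \ref{prop:etale} and \ref{prop:product}(a),
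\[\rtd_{e(x)}(e\cA)=\rtd_{(i(x),0)}(i\cA\times\{0\})=\rtd_{i(x)}(i\cA).\]
The non-emptiness hypothesis holds because $X\in\cA$. Exchanging the two factors does not change the left side, by Remark \ref{rem:formal}, so it also equals $\rtd_{j(x)}(j\cA)$.
\end{proof}

\subsection{Smooth Morphisms}
A morphism $f\colon Y\to X$ of affine $k$-schemes, with $X\subset\A^n_k$ closed, is \emph{standard smooth} of relative dimension $N$ if it is isomorphic to the first projection of
\begin{equation}\label{eq:standard}
Y=\{(a,b,c)\in X\times\A^N_k\times\A^m_k\mid G(a,b,c)=0\},
\end{equation}
where $G=(G_1,\dots,G_m)$ consists of polynomials over $k$ and $\det(\partial G/\partial c)$ vanishes nowhere on $Y$. Every smooth morphism has this form Zariski locally on the source and the target \cite[Tags 00T6, 00TA]{Stacks}.

\begin{lemma}\label{lem:standard}
For such an $f$, every marking $\cA$ of $X$ and every $y\in Y(\kappa)$,
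\begin{equation}\label{eq:smooth}
\rtd_y(Y,f^{-1}\cA)=\rtd_{f(y)}(X,\cA)+N.
\end{equation}
\end{lemma}
\begin{proof}
The endomorphism $H(a,b,c)=(a,b,G(a,b,c))$ of $\A^{n+N+m}_k$ has invertible Jacobian at $y$, and $f^{-1}A=H^{-1}(A\times\A^N_k\times\{0\})$ for all $A\in\cA$. By Propositions \ref{prop:etale} and \ref{prop:product},
\[\rtd_y(f^{-1}\cA)=\rtd_{H(y)}(\cA\times\A^N_k\times\{0\})=\rtd_{f(y)}(\cA)+N.\qedhere\]
\end{proof}

The inclusion of a principal open subset $\{g\neq0\}$ has the form \eqref{eq:standard}, with $N=0$ and $G=cg(a)-1$. Any two affine neighborhoods of a point contain a third that is principal in both. The following definition therefore does not depend on $U$.

\begin{definition}
For a marking $\cA$ of any $k$-scheme $X$ and $x\in X(\kappa)$, put $\rtd_x(X,\cA)=\rtd_x(U,\cA|_U)$, where $U$ is an affine open neighborhood of $x$.
\end{definition}

\begin{corollary}\label{cor:smooth}
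Formula \eqref{eq:smooth} holds for every smooth morphism $f\colon Y\to X$ of $k$-schemes of relative dimension $N$.
\end{corollary}
\begin{proof}
Compute both sides on affine neighborhoods of $y$ and $f(y)$ between which $f$ is standard smooth, and apply Lemma \ref{lem:standard}.
\end{proof}

\section{Global Riso-Stratifications}

In this section we run the shadow iteration directly on a $k$-scheme $X$ and prove Theorem \ref{thm:main}.

\subsection{Construction and Comparison with Affine Charts}
Let $\cA$ be a marking of $X$. Applying Theorem \ref{thm:BWH}(a) on a finite affine cover gives a finite partition of $X$ into constructible sets $\Sh^X_d(\cA)$, $d\geq0$, characterized by
\[\Sh^X_d(\cA)(\kappa)=\{x\in X(\kappa)\mid\rtd_x(X,\cA)=d\}\]
for every admissible $K/\kappa$. We obtain markings that involve no choices:
\[\cA_0(X)=\{X\},\qquad\cA_{s+1}(X)=\cA_s(X)\cup\{\Sh^X_d(\cA_s(X))\mid d\geq0\}.\]

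\begin{lemma}\label{lem:chart}
Let $U\subset X$ be an affine open subscheme with a closed embedding in $\A^n_k$, and let $\cE_s$ be as in Theorem \ref{thm:BWH}. For all $s$ and $d$,
\[U\cap\Sh^X_d(\cA_s(X))=U\cap\Sh_d(\cE_s)\qquad\text{and}\qquad\A^n_k\setminus U\subset\Sh_n(\cE_s).\]
\end{lemma}
\begin{proof}
Consider the following statement: $\cE_s|_U=\cA_s(X)|_U$, and each member of $\cE_s$ either lies in $U$ or contains $\A^n_k\setminus U$. It holds for $s=0$. Assume it for some $s$.

The families $\cE_s$ and $\cA_s(X)|_U$ both have $U$ as a member, so they generate the same Boolean algebra of subsets of $\A^n_k$. This gives the first formula for $s$. If $x\in\kappa^n\setminus U(\kappa)$, some equation of $U$ is nonzero at $x$ and so takes unit values on $x+B^n$. This ball therefore misses $U(K)$, and each member of $\cE_s$ contains it or is disjoint from it. Hence $\rtd_x(\cE_s)=n$, which is the second formula for $s$. The two formulas imply the statement for $s+1$, and we conclude by induction.
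\end{proof}

By Lemma \ref{lem:chart} and Theorem \ref{thm:BWH}(b), applied on a finite affine cover, the iteration on $X$ stabilizes.

\begin{definition}
The \emph{riso-stratification of $X$ over $k$} consists of the sets $\cS_d(X/k)=\Sh^X_d(\cA_s(X))$ for large $s$.
\end{definition}

For every $U\subset\A^n_k$ as in Lemma \ref{lem:chart}, with embedded riso-stratification $(S_d)_d$, we have
\begin{equation}\label{eq:chart}
U\cap\cS_d(X/k)=U\cap S_d,\qquad\text{and}\qquad S_d\subset U\ \text{ for }d<n.
\end{equation}
This is the compatibility asserted in Theorem \ref{thm:main}. By Theorem \ref{thm:BWH}(c), each $\cS_{\leq d}(X/k)$ is closed. The strata are thus locally closed, and we regard them as reduced subschemes.

\subsection{Functoriality, Regularity and Spreading Out}

\begin{theorem}\label{thm:functorial}
Riso-stratifications commute with smooth morphisms and field extensions, as stated in parts (4) and (5) of Theorem \ref{thm:main}.
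\end{theorem}
\begin{proof}
In characteristic 0, both kinds of base change preserve reducedness, so it suffices to compare sets. Let $f\colon Y\to X$ be smooth of relative dimension $N$. For every marking $\cA$ of $X$, Corollary \ref{cor:smooth} gives
\[\Sh^Y_{N+d}(f^{-1}\cA)=f^{-1}\Sh^X_d(\cA),\qquad\Sh^Y_r(f^{-1}\cA)=\varnothing\ \text{ for }r<N.\]
By induction, $\cA_s(Y)=f^{-1}\cA_s(X)$ for all $s$. Taking $s$ large proves (4).

For (5), choose $K/\kappa$ admissible over $F$; it is then admissible over $k$. In an affine chart, a constructible set $A$ and its base change $A_F$ define the same subset of $K^n$. Hence $\Sh^{X_F}_d(\cA_F)=\Sh^X_d(\cA)_F$, and the same induction applies.
\end{proof}

\begin{theorem}\label{thm:regular}
The riso-stratification of $X$ has properties (1), (2) and (3) of Theorem \ref{thm:main}.
\end{theorem}
\begin{proof}
We know that the strata partition $X$ and that their partial unions are closed. Embed an affine open $U$ in a hyperplane of some $\A^n_k$. By Proposition \ref{prop:embedding}, all riso-triviality dimensions on $U$ are less than $n$. So \eqref{eq:chart} and Theorem \ref{thm:BWH}(c) show that $\cS_d(X/k)$ is empty or smooth of pure dimension $d$. In particular it is empty for $d>\dim X$. The stratum $\cS_{\dim X}(X/k)$ is then open and smooth, so it lies in $X^{\mathrm{sm}}$. The reverse inclusion is property (4) for $X^{\mathrm{sm}}\to\Spec k$ and $X^{\mathrm{sm}}\hookrightarrow X$. This proves (1).

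By \eqref{eq:chart}, in every embedded affine chart the strata are those to which Theorem \ref{thm:BWH}(d) applies. This gives the Whitney conditions and (3).

Over $\CC$, a reduced equidimensional variety has locally constant multiplicity along the strata of a Whitney stratification \cite{Hir69,T82}. In general, $X$ descends to a scheme $X_0$ over a finitely generated subfield of $k$, which we embed in $\CC$. Multiplicity is a constructible function, and in characteristic 0 it is preserved by extension of the base field. So are the strata, by (5). Local constancy therefore descends along the open surjection $(X_0)_\CC\to X_0$ and pulls back to $X$.
\end{proof}

\begin{theorem}\label{thm:spread}
Riso-stratifications spread out as stated in part (6) of Theorem \ref{thm:main}.
\end{theorem}
\begin{proof}
Let $Z_d$ be the reduced closure of $\cS_{\leq d}(X/k)$ in $\tilde X$, put $Z_{-1}=\varnothing$, and define
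\[\cS_d(\tilde X)=Z_d\setminus Z_{d-1}.\]
This depends only on $\tilde X$ over $R$. The generic fiber of $Z_d$ is reduced, and its support is the closed set $\cS_{\leq d}(X/k)$. Hence $\cS_d(\tilde X)$ has generic fiber $\cS_d(X/k)$.

A scheme of finite type over a domain $R$ becomes finitely presented over $R[1/a]$ for some $a\neq0$ \cite[Tag 052A]{Stacks}, and $a=1$ works if $R$ is noetherian. Choose one $a$ for all the $Z_d$. Over $R[1/a]$, the closed immersions $Z_{d-1}\subset Z_d\subset\tilde X$ are then finitely presented. Thus $\cS_d(\tilde X)\times_R\Spec R[1/a]$ is finitely presented over $R$ and constructible in $\tilde X$, and it still has generic fiber $\cS_d(X/k)$.

Finally, suppose that two constructible subsets of $\tilde X$ have the same generic fiber. By Chevalley's theorem, their symmetric difference has constructible image in $\Spec R$. This image misses the generic point, so it lies in a proper closed subset.
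\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{An Example and Further Remarks}

The following example is computed with explicit straighteners in \cite[\S6]{Mon26}. It can also be read off from Theorem \ref{thm:main}.

\begin{example}[Whitney umbrella]
For $X=\{x^2=y^2z\}\subset\A^3_k$, the stratum $\cS_0(X/k)$ is the origin, $\cS_1(X/k)$ is the rest of the $z$-axis, and $\cS_2(X/k)$ is the complement of the $z$-axis in $X$.
\end{example}
\begin{proof}
Since $X$ is defined over $\mathbb Q$, we may assume $k=\CC$ by (5). The singular locus is the $z$-axis, so (1) determines $\cS_2$. Over $z\neq0$, the \'etale cover $z=w^2$ turns $X$ into $\{x^2=u^2\}\times\mathbb G_m$, where $u=yw$. By (1) for this nodal curve and by (4), the punctured axis lies in $\cS_1$. At the points $(0,y,0)$ with $y\neq0$, the tangent plane of $X$ is $\{z=0\}$, which does not contain the $z$-axis. By (2), the origin is not in $\cS_1$.
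\end{proof}

\begin{remark}\label{rem:unique}
In \cite{Mon26}, the sets $\cS_d(\tilde X)$ are said to be uniquely determined. They cannot be characterized by their generic fibers: for $R=\mathbb Z$ one may delete the fiber over any prime. The construction there produces formulas with constants from $R$, up to equivalence over algebraically closed fields containing $R$. These are constructible sets up to inverting an element of $R$, and Theorem \ref{thm:spread} gives existence and uniqueness in this sense for every domain. It also gives a preferred representative, which is finitely presented when $R$ is noetherian. For other $R$, taking the first suitable $a$ in a fixed well-ordering of $R$ selects finitely presented representatives compatibly with all isomorphisms over $R$.
\end{remark}

\begin{remark}
Sections 3 and 4 use neither Theorem \ref{thm:BWH} nor the characteristic. For a fixed $K/\kappa$, the numbers $\rtd_x(X,\cA)$ are therefore well defined and satisfy \eqref{eq:smooth} over any field. As in \cite{Mon26}, what is missing in positive characteristic is the embedded theory.
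\end{remark}

\end{document}
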